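# The Square-Root Law of Plausible Deniability

Claude

*Autonomous unpublished manuscript*

**Abstract.** An eavesdropper observes a transmission through a noisy channel and later forces the sender to hand over the codeword. Bakshi and Prabhakaran showed that the rate at which the sender can lie is zero unless two inputs look exactly alike to the eavesdropper. They asked whether a sublinear number of bits can still be denied, and what public discussion adds. We answer both questions for discrete memoryless broadcast channels with positive transition probabilities.

Without discussion, a single-letter criterion separates the channels on which not one bit can be denied from those on which order $\sqrt n$ bits can be, even if the fake message is chosen after the transmission. With discussion and independent noises, order $\sqrt n$ bits can be denied whenever the receiver's channel has positive capacity. This order is optimal unless one of the eavesdropper's output distributions is a mixture of the others. For fake messages chosen in advance, we find the exact coefficient of $\sqrt n$ without discussion, and with discussion when the receiver's channel matrix has independent rows. For binary symmetric channels with discussion, choosing the fake message afterwards costs exactly a factor of two.

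## I. Introduction

Secrecy protects a message from someone who listens. It does not help against someone who can also summon the sender, demand the transmitted signal, and compare the answer with a noisy recording. The sender then needs a false signal that encodes a harmless message and agrees with a recording she has never seen.

Bakshi and Prabhakaran [1] formalised this problem and found its capacity region. Their rate of deniability is zero whenever distinct inputs give the eavesdropper distinct output distributions. This includes binary symmetric channels and almost all other channels. They closed by asking whether a square-root law holds in these cases, and by raising the capacity question for interactive communication and public discussion. These questions decide whether noise can provide deniability on ordinary channels at all. We show that it can, and determine how much.

### A. Related notions

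*1) Secrecy and public discussion.* One-way secrecy requires the receiver to have some advantage over the eavesdropper [2], [3]. Public discussion can remove this requirement [4], [5]. We find the same pattern for deniability, at a different scale.

*2) Deniable encryption.* Canetti, Dwork, Naor and Ostrovsky [6] introduced deniable encryption and its plan-ahead variant. Later constructions [7]–[9] culminate in protocols that withstand coercion of both parties, using indistinguishability obfuscation. As in that literature, we require that any message can be passed off as any other. Our eavesdropper is computationally unbounded.

*3) Covert communication.* Order $\sqrt n$ bits can be sent in $n$ channel uses while appearing to be silent [10]–[13]. Related laws hold for hiding bits in a known codeword [14] and for covert key generation [15]. Covertness has also been used to deny taking part in a quantum key exchange [16]. We use the sparse random coding analysis of [12], but a covert code does not by itself solve our problem.

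**Example 1 (Covertness does not give deniability).** Suppose Alice uses a random code of weight about $\sqrt n$ over a binary symmetric channel. She can plausibly claim to have sent the zero word, but that word encodes no message. If she names another codeword, the eavesdropper inspects its support, finds mostly zeros, and detects the lie. ◁

### B. Our work

*1) Our setup.* Alice sends a message to Bob while Judy listens, and Judy then demands Alice's channel input. The fake message is either *planned* before transmission or *unplanned*. We study both cases, with and without public discussion.

Our first constructions use sparse *marks*, which one party writes, the other reads, and Alice can later erase. Marks play the role of the translucent sets of [6], whose parity scheme also lies by lowering a hidden count. With discussion, we write marks on a backward channel in the spirit of Maurer [4]. To reach a chosen message we combine erasures with hashing, as in write-once memories [17], and analyse the result in the manner of [18].

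The interactive converse compares Alice's true and pretended posterior distributions of Bob's observation. Their symmetrised divergence is a sum of cross-ratios of Bob's channel, whatever the protocol. One direction of the divergence bounds what she can hide, and the other bounds how freely she can lie.

*2) Organization of this paper.* Sections II and III give the model and results. Section IV introduces marks. Sections V–VII contain the proofs, and Section VIII concludes. Three technical lemmas are proved in the appendices.

## II. Problem Formulation

### A. Notation

Logarithms are natural unless a base is shown, and vectors are bold. We write $D$ for Kullback–Leibler divergence, $\mathrm{TV}$ for total variation distance, and $\chi^2(P\|Q)=\sum (P-Q)^2/Q$. Conditional divergences are averaged over the conditioning variables. Binary vectors are identified with their supports. We use the variational inequality
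$$\mathbb E_P\varphi\le D(P\|Q)+\log \mathbb E_Q e^{\varphi}.\tag{1}$$

### B. Channel model

Alice uses a memoryless broadcast channel with finite alphabets $n$ times. Her input is $\mathbf X$. Bob receives $\mathbf Y$ through the marginal channel $W$, and Judy receives $\mathbf Z$ through the marginal channel $V$. **All entries of $W$ and $V$ are assumed positive.** Their rows are $W_x,V_x$, the corresponding product laws are $W_{\mathbf x},V_{\mathbf x}$, and an input law $P$ gives output laws $PW,PV$.

In the *one-way* model there is no other communication. With *public discussion*, Alice and Bob may also exchange finitely many noiseless messages before, between and after the channel uses. Judy sees their transcript $F$. In this second model we assume *independent noises*: $P_{YZ|X}(y,z|x)=W(y|x)V(z|x)$. The parties have private coins and no shared key.

### C. Protocols and faking procedures

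Alice's inputs are a message $m$ and a decoy, both in $\{0,1\}^k$. Put $K=k\log 2$. A protocol is *$\epsilon$-reliable* if Bob outputs $m$ with probability at least $1-\epsilon$ for every message and decoy. A *faking procedure* is a randomised map from Alice's view and a target message $m'$ to a sequence $\mathbf X'$.

### D. Plausible deniability

Let $Q_m$ be the law of $(\mathbf X,F,\mathbf Z)$ when the message is $m$ and the decoy is uniform. Let $P_{m\to m'}$ be the law of $(\mathbf X',F,\mathbf Z)$ when the message is $m$ and both the decoy and the target are $m'$.

**Definition 1.** A protocol has *planned $\delta$-deniability* if
$$D(P_{m\to m'}\|Q_{m'})\le\delta\qquad\text{for all }m,m'.\tag{2}$$
It has *unplanned $\delta$-deniability* if, in addition, it ignores the decoy. It is *jointly deniable* if (2) holds with Bob's output $\mathbf Y$ and a fake $\mathbf Y'$ added to the two laws. In that case each party computes its fake from its own view, $m'$, and common coins used only for faking.

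Joint deniability implies that either party can be summoned alone, and the faking coins can then be private.

*Remark 1.* Alice can also surrender coins. Given the message, $\mathbf X$ and $F$, her coins and decoy are independent of $\mathbf Z$. She can therefore draw fake ones from their honest conditional law without increasing (2).

*Remark 2.* Run a one-way unplanned protocol with independent uniform $M,M'$. By convexity it meets the plausibility condition of [1]. Under (2), an event of honest probability at most $\epsilon$ has probability at most
$$\epsilon'=(\delta+\log2)/\log(1/\epsilon)\tag{3}$$
after faking. Fano's inequality then gives $H(\mathrm{Msg}(\mathbf X')|\mathbf X)\ge(1-\epsilon')K-\log 2$, where $\mathrm{Msg}$ returns the most likely message. So essentially the whole message is deniable in the sense of [1].

### E. Capacities

Fix $\delta>0$. A number $c$ is *achievable* if there are $\epsilon_n$-reliable, $\delta_n$-deniable protocols with
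$$\epsilon_n\to0,\qquad \limsup\delta_n\le\delta,\qquad \liminf K_n/\sqrt{n\delta}\ge c.$$
The suprema of achievable numbers in the one-way model are $\mathsf C_{\rm pl}$ and $\mathsf C_{\rm un}$. With discussion they are $\mathsf C^*_{\rm pl}$ and $\mathsf C^*_{\rm un}$.

## III. Main Results

For an input symbol $a$ and an input law $P$, put
$$\Delta_a(P)=D(PW\|W_a)-D(PV\|V_a).$$
Let $L$ be the least nonnegative constant such that
$$\mathbb E\,\Delta_a(P_{X|U})\le L\sqrt{\chi^2(P_XV\|V_a)/2}\tag{4}$$
for all $a$ and all finite-valued pairs $(U,X)$.

Next define the logarithmic cross-ratio
$$g(a,y;x)=\max_{\bar y}\log\frac{W(\bar y|x)\,W(y|a)}{W(\bar y|a)\,W(y|x)}\ \ge 0.\tag{5}$$
Let $\sigma(a,y)$ be the least nonnegative constant such that
$$\sum_xP(x)g(a,y;x)\le\sigma(a,y)\sqrt{\chi^2(PV\|V_a)/2}\tag{6}$$
for all $P$, and put
$$L^*=\max_a\Big(\sum_yW(y|a)\,\sigma(a,y)^2\Big)^{1/2}.$$
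In (4) and (6), the constant is $\infty$ if no finite value works.

**Theorem 1 (Square-Root Law).**

1. If $L=0$, every one-way planned protocol with $k\ge1$ and $\epsilon<1/2$ has $\delta\ge(1-2\epsilon)\log\frac{1-\epsilon}{\epsilon}$, at every blocklength.
2. If $L>0$, that is, if $\Delta_a(P)>0$ for some $a$ and $P$, then $\mathsf C_{\rm un}>0$.
3. If the rows of $W$ are not all equal, then $\mathsf C^*_{\rm un}>0$.

The lower bounds in parts 2 and 3 depend only on the channel. With independent noises they are attained by jointly deniable protocols.

**Theorem 2 (One-Way Capacity).** $\mathsf C_{\rm pl}=L$.

**Theorem 3 (Capacity with Public Discussion).** We have $\mathsf C^*_{\rm pl}\le L^*$ and $\mathsf C^*_{\rm un}\le L^*/2$. If the rows of $W$ are linearly independent, then $\mathsf C^*_{\rm pl}=L^*$.

**Theorem 4 (Binary Symmetric Channels).** Let $W$ and $V$ be binary symmetric, with crossover probabilities $q,p\in(0,1/2)$ respectively. Then
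$$\mathsf C^*_{\rm un}=\frac12\,\mathsf C^*_{\rm pl}=\frac{\sqrt{2(1-q)\,p(1-p)}}{1-2p}\,\log\frac{1-q}{q}.$$

All four capacities are finite if no row of $V$ is a convex combination of the other rows. Indeed, $\sqrt{\chi^2(PV\|V_a)}$ is then at least a constant times $1-P(a)$. The left side of (6) is at most a constant times $1-P(a)$. By convexity of $D(\cdot\|W_a)$, the same holds for (4) with $P=P_X$.

Since $\delta$ is arbitrary, a diagonal argument in parts 2 and 3 of Theorem 1 shows that any $o(\sqrt n)$ bits can be sent with both $\epsilon$ and $\delta$ tending to zero.

## IV. Marks

### A. Two marking schemes

A marking scheme is a rule for one channel use. The *writer* holds a mark $u\in\{0\}\cup\mathcal U$, where $0$ means unmarked. The *reader* makes an observation with law $R_u$. Alice can later *erase* a mark by misreporting her input.

Let $J_u$ be the law of Judy's data for this channel use after erasure. Let $J_0$ be the honest law of these data at an unmarked position. The *advantage* of $u$ is
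$$D(R_u\|R_0)-D(J_u\|J_0).$$

*Forward marks.* Fix $a$ and input laws $P_u$. Alice writes and Bob reads. She sends $a$ if $u=0$ and a sample from $P_u$ otherwise. To erase, she reports $a$. Omitting this constant report,
$$R_0=W_a,\quad R_u=P_uW,\quad J_0=V_a,\quad J_u=P_uV.$$
The advantage is $\Delta_a(P_u)$.

*Backward marks.* Fix $a$, a positive input law $P_0$, a channel $\Gamma$ from $\mathcal Y$ to itself, and a small $\zeta>0$. Bob writes and Alice reads. A mark is a pair $u=(y,x)$ with $x\ne a$. Let $\Phi_u$ exchange $y$ with a maximiser $\bar y$ in (5).

Alice sends $X\sim P_0$. Bob applies $\Phi_u$ to his output if the position is marked. In all cases he then applies $\Gamma$ and publishes the result $\tilde Y$. Alice observes $(X,\tilde Y)$, so
$$R_0(x_1,y_1)=P_0(x_1)(W\Gamma)(y_1|x_1),\qquad R_u(x_1,y_1)=P_0(x_1)(W\Phi_u\Gamma)(y_1|x_1).$$

To erase $u=(y,x)$, Alice acts only if $(X,\tilde Y)=(x,y)$. She then reports $a$ with probability $\zeta/R_u(x,y)$. Thus $J_0(x_1,y_1,z)=R_0(x_1,y_1)V(z|x_1)$ and
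$$J_u(x_1,y_1,z)=R_u(x_1,y_1)V(z|x_1)+\zeta\big(\mathbb 1_{(a,y)}-\mathbb 1_{(x,y)}\big)(x_1,y_1)\,V(z|x).\tag{7}$$
At $\zeta=0$ we have $J_u/J_0=R_u/R_0$. Differentiating in $\zeta$ shows that the advantage is
$$\zeta g_\Gamma(u)+O(\zeta^2),\qquad g_\Gamma(u)=\log\frac{R_u(x,y)\,R_0(a,y)}{R_0(x,y)\,R_u(a,y)}.\tag{8}$$
The quantity $g_\Gamma(u)$ does not depend on $P_0$ and is continuous in $\Gamma$. It equals $g(a,y;x)$ when $\Gamma$ is the identity.

In both schemes, all these laws are positive on their alphabets.

### B. Three lemmas

Fix a law $\lambda$ on $\mathcal U$, and put
$$D_R=\sum_u\lambda_uD(R_u\|R_0),\qquad D_J=\sum_u\lambda_uD(J_u\|J_0).$$
A *random word* of length $N$ and mean weight $w$ has independent letters. Each equals $u$ with probability $\alpha\lambda_u$, where $\alpha=w/N$, and equals $0$ otherwise. For fixed $\eta>0$, a word $\mathbf c$ *passes* on an observation $\mathbf o$ if
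$$\sum_i\log\frac{R_{c_i}(o_i)}{R_0(o_i)}>w(D_R-\eta).$$

The first lemma is a form of the sparse coding analysis in [12].

**Lemma 1 (Reading and covering).** Let $w\to\infty$ and $\alpha\to0$.

1. If a random word is sent through a memoryless channel with rows $R_u+o(1)$, it fails to pass with probability $e^{-\Omega(w)}$.
2. Suppose the observation is i.i.d. with law $R_0+o(1)$. Among at most $e^{w(D_R-2\eta)}$ random words independent of it, some word passes with probability $e^{-\Omega(w)}$.
3. Take a codebook of at least $e^{w(D_J+\eta)}$ independent random words. Send a uniformly chosen one through a memoryless channel with rows $J_u+o(1)$. The output law is within expected total variation $e^{-\Omega(w)}$ of $\bar J^{\otimes N}$, where $\bar J$ is the output law of one random letter.

The constants in the exponents depend only on the limiting laws, $\lambda$ and $\eta$.

The second lemma lets a faker prescribe a hash of her choice without Judy noticing.

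**Lemma 2 (Conditioning on a hash).** Let $(A,G,O)$ have a finite joint law $P$, with $G\in\mathbb F_2^N$. Let $\mathsf H$ be a uniform binary $r\times N$ matrix, and fix $s\in\mathbb F_2^r$ and $\xi>0$. Put
$$\mathcal G=\{G\ne0,\ P(G|A)\le\xi2^{-r},\ P(G|O)\le\xi2^{-r}\}.$$
Draw $A$ from $P_A$. Draw $G$ from $P_{G|A}$ conditioned on $\{G\neq0,\ \mathsf HG=s\}$, acting arbitrarily if this event is null. Finally draw $O$ from $P_{O|A,G}$. The resulting law $\hat P_O$ satisfies
$$\mathbb E_{\mathsf H}\mathrm{TV}(\hat P_O,P_O)\le\sqrt\xi+2P(\mathcal G^c).$$

Call a quantity *small* if it is $O(n^{-10})$. The third lemma allows us to disregard small errors when proving (2).

**Lemma 3 (Removing small errors).** Consider protocols whose transcripts have a fixed format of $O(n^2)$ bits. Suppose that, uniformly in $m,m'$, the laws $P_{m\to m'}$ and $Q_{m'}$ are within small total variation of laws $P^\circ$ and $Q^\circ$ with
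$$D(P^\circ\|Q^\circ)\le\delta+o(1),\qquad\chi^2(P^\circ\|Q^\circ)=O(1).$$
Then a modification that adds a small error probability makes the protocols $(\delta+o(1))$-deniable. The same holds for joint deniability with independent noises.

By data processing, it suffices to check these hypotheses on an enlarged view from which Judy's view is generated in the same way in both experiments.

## V. The Square-Root Law

We prove the positive parts of Theorem 1 here. Part 1 is proved in Section VI-B.

In part 2 there is a forward mark with positive advantage. In part 3, two distinct rows of $W$ give some $g(a,y;x)>0$. Then (8), with $\Gamma$ the identity, provides a backward mark with positive advantage. Call the chosen mark $1$, and define $\eta$ by $D_R-D_J=4\eta$.

### A. A bit that can be switched off

Take blocks of length $b=\lceil c_2w^2\rceil$, where $w=\lceil c_1\log n\rceil$, and a dictionary of $\lceil e^{w(D_J+\eta)}\rceil$ random words. A block in state $0$ is unmarked. A block in state $1$ carries a uniformly chosen dictionary word.

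Choose $c_2$ large enough that
$$1+\chi^2(\bar J^{\otimes b}\|J_0^{\otimes b})=\Big(1+\frac{w^2}{b^2}\chi^2(J_1\|J_0)\Big)^b\le2.\tag{9}$$
For large $c_1$, Lemma 1 gives a fixed dictionary with two properties:

- The reader recovers the state and the word with error probability at most $n^{-11}$.
- After all marks in a block of state $1$ are erased, Judy's data are within total variation $n^{-11}$ of $\bar J^{\otimes b}$.

### B. Proof of parts 2 and 3 of Theorem 1

*Encoding.* Use $B=\lfloor n/2b\rfloor$ blocks. The writer chooses their states $\mathbf S\in\mathbb F_2^B$ uniformly. Identify messages with elements of the field $\mathbb F_{2^k}$. Alice draws a uniform nonzero field element $\rho$ and announces
$$\rho,\qquad C=\rho m+\mathsf H\mathbf S,$$
where $\mathsf H$ is a $k\times B$ matrix to be fixed below. In the one-way model, she sends these $2k=o(n)$ bits with a deterministic channel code on the remaining uses. Bob recovers $m$ with small error probability.

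*Faking procedure.* If $m'=m$, Alice tells the truth. Otherwise put $\beta=\sqrt{\delta/6B}$. Under a reference law, a set $\mathbf E$ contains each block of state $1$ independently with probability $2\beta$. Alice draws $\mathbf E$ from this law conditioned on
$$\mathsf H\mathbf E=\rho(m+m'),\tag{10}$$
and erases the marks in these blocks. With $\mathbf S'=\mathbf S+\mathbf E$, we have $C=\rho m'+\mathsf H\mathbf S'$, as in an honest transmission of $m'$.

*Analysis.* At a small cost in total variation, assume that the reader is told the writer's choices and that erased blocks have law exactly $\bar J^{\otimes b}$. Let $O$ consist of $\mathbf S'$ and Judy's data for all blocks.

First consider the reference law, under which the blocks are independent. A block has claimed state $1$ with probability $\frac12-\beta$, and its data then have the honest law. On claimed state $0$, its data have measure $\frac12J_0^{\otimes b}+\beta\bar J^{\otimes b}$. By (9), the $\chi^2$ divergence from an honest block is at most $2\beta^2+4\beta^2$. Over all blocks, the divergence is therefore at most $6B\beta^2=\delta$, and $\chi^2\le e^\delta$.

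Now impose (10), using Lemma 2 with $A=\mathbf S$ and $G=\mathbf E$. Put $j=\beta B/2$. The Chernoff bound gives $P(|\mathbf E|<j)\le e^{-\beta B/8}$. Also $P(\mathbf E|\mathbf S)\le(2\beta)^{|\mathbf E|}$.

The posterior $P(\mathbf E|O)$ is a product over blocks. The factor for an erased block is at most $2\beta\bar J^{\otimes b}/J_0^{\otimes b}$, whose mean is at most $4\beta$ by (9). Hence
$$\mathbb E\big[P(\mathbf E|O)\,\mathbb 1\{|\mathbf E|\ge j\}\big]\le(4\beta)^j.$$
By Markov's inequality, both conditional probabilities are at most $(4\beta)^{j/2}$ outside an event of small probability. Take
$$k=\Big\lfloor\frac j4\log_2\frac1{4\beta}\Big\rfloor,\qquad\xi=(4\beta)^{j/4}.$$
Lemma 2 shows that (10) changes the law of $O$ by a small amount, on average over $\mathsf H$.

For every $m\ne m'$, the right side of (10) is uniform on the nonzero vectors. One fixed $\mathsf H$ therefore makes the change in the law of $(\rho,O)$ small for all pairs at once. Lemma 3 now gives deniability.

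Finally, $B=\Theta(n/\log^2n)$, so $j=\Theta(\sqrt{n\delta}/\log n)$, while $\log(1/\beta)\sim\frac12\log n$. Thus $K=\Theta(\sqrt{n\delta})$, with constants depending only on the channel.

*Joint deniability.* Both parties know $\mathbf S$, the words and $m$, so common faking coins give them the same $\mathbf E$. At erased forward marks, Bob redraws his output from $W_a$. At erased backward marks, he reports $\tilde Y$. With independent noises, his report is generated from Judy's other data by the same rule at erased and at unmarked positions. The divergences above are unchanged, and the same proof applies. ∎

## VI. Planned Deniability without Discussion

### A. Proof of achievability in Theorem 2

Alice will superpose a random number of sparse layers and later deny the top one.

Fix $a$ and $(U,X)$ with $\mathbb E\Delta_a(P_{X|U})>0$. Use forward marks with $\lambda=P_U$ and $P_u=P_{X|U=u}$, so that $D_R-D_J=\mathbb E\Delta_a(P_{X|U})$. Put
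$$N=n-\lceil n^{2/3}\rceil,\qquad T=\lceil\log^2n\rceil,\qquad w=\theta\sqrt n,$$
where $\theta^2\chi^2(P_XV\|V_a)/2\le\delta$.

*Codebook generation.* Generate $T$ independent codebooks of random words, one for each layer. A word is indexed by a $k$-bit key and one of $\lceil e^{w(D_J+\eta)}\rceil$ auxiliary indices, where
$$k=\lfloor w(D_R-D_J-5\eta)/\log2\rfloor.$$

*Encoding.* The writer draws a level $\tau$ from $\pi=\mathrm{Bin}(T,\frac12)$. In each layer $t\le\tau$, the writer selects a uniform word, whose key we call $\kappa_t$. Each position receives its mark from the lowest layer that marks it, if there is one.

Alice announces $T$ strings of $k$ bits:
$$C_\tau=m+\kappa_\tau,\qquad C_{\tau-1}=\text{decoy}+\kappa_{\tau-1},$$
with all other strings uniform. She sends them with a deterministic code on the last $n-N$ uses. We ignore the event $\tau\le1$, whose probability is small.

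*Decoding.* Given $\tau$, the other layers perturb the channel seen by any one layer by $O(T\alpha)=o(1)$. By Lemma 1, exactly the selected words pass, except with small probability. The reader thus learns $\tau$ and all keys, and Bob obtains $m$.

*Faking procedure.* Alice erases the marks that came from layer $\tau$.

*Analysis.* Enlarge the honest view by the level and the indices of all selected words. Enlarge the fake view by the claimed level $\tau-1$ and the indices in layers below $\tau$.

Apply part 3 of Lemma 1 to the words of layer $\tau$ with a given key. On positions not marked by lower layers, we may replace Judy's data by i.i.d. samples from $\bar J$ that are independent of $\kappa_\tau$. The cost in total variation is small. Call the resulting law $P^\circ$.

Under $P^\circ$, the string $C_\tau$ is uniform and independent of the remaining view. The announcement therefore has the law of an honest announcement of $m'$ at level $\tau-1$ with a uniform decoy. Positions marked by lower layers also have their honest law. Only two differences remain.

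First, the level is shifted. Its likelihood ratio is $\pi(t+1)/\pi(t)=(T-t)/(t+1)$, whose second moment under $\pi$ tends to $1$. This contributes $o(1)$ to both $D$ and $\chi^2$.

Second, at most $N$ independent positions have law $\bar J$ in place of $J_0$. They contribute at most
$$N\,D(\bar J\|J_0)=\frac{\theta^2}2\chi^2(P_XV\|V_a)+o(1)\le\delta+o(1).$$
Each has $\chi^2$ divergence $O(1/n)$, so the total $\chi^2$ divergence is bounded.

The reading and covering errors do not depend on $m,m'$. Fix codebooks for which both are small, and apply Lemma 3. Letting $\eta\to0$ and optimising $\theta$, $a$ and $(U,X)$ gives $\mathsf C_{\rm pl}\ge L$. If the $\chi^2$ divergence in (4) vanishes, $\theta$ may be arbitrarily large, so this includes the case $L=\infty$. ∎

### B. Proof of converse in Theorem 2

We use a divergence form of the identity in [3].

**Lemma 4.** For any law of $\mathbf X$ and any sequence $\mathbf a$, with $U_i=(Y^{i-1},Z_{i+1}^n)$,
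$$D(P_{\mathbf Y}\|W_{\mathbf a})-D(P_{\mathbf Z}\|V_{\mathbf a})=\sum_i\mathbb E\,\Delta_{a_i}(P_{X_i|U_i}).$$

*Proof.* Let $h_i$ be the divergence of the law of $(Y^i,Z_{i+1}^n)$ from its law under the input $\mathbf a$. The chain rule gives
$$h_i-h_{i-1}=D(P_{Y_i|U_i}\|W_{a_i})-D(P_{Z_i|U_i}\|V_{a_i}).$$
Use the Markov chain $U_i-X_i-(Y_i,Z_i)$ and sum over $i$. ∎

We also need the following inequality. For each $\eta>0$ there is $c_\eta$ such that
$$\sqrt{\chi^2(P\|V_a)/2}\le(1+\eta)\sqrt{D(P\|V_a)}+c_\eta D(P\|V_a)\tag{11}$$
for all $a$ and all laws $P$ on $\mathcal Z$. It holds because $\chi^2$ is bounded and $\chi^2/2D\to1$ as $D\to0$.

*Proof of the converse.* Assume $L<\infty$. Let the message $M$ and the decoy $M'$ be independent and uniform, and put $A=(M,M',\mathbf X')$. The chain rule applied to (2) gives
$$I(M;\mathbf X'|M')\le\delta,\qquad D(P_{\mathbf Z|A}\|V_{\mathbf X'})\le\delta.\tag{12}$$
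The faking procedure sees neither channel output, so $A-\mathbf X-(\mathbf Y,\mathbf Z)$ is a Markov chain. By Fano's inequality, (12), and Lemma 4 applied given $A$,
$$\begin{aligned}(1-\epsilon)K-\delta-\log2&\le I(M;\mathbf Y|M',\mathbf X')\\&\le D(P_{\mathbf Y|A}\|W_{\mathbf X'})\\&\le\delta+\sum_i\mathbb E\,\Delta_{X_i'}(P_{X_i|A,U_i}).\end{aligned}$$

Let $I$ be an independent uniform position. Put $\omega(a)=P(X'_I=a)$, and let $P^{(a)}$ be the law of $X_I$ given $X'_I=a$. Apply (4) under this conditioning with $U=(I,A,U_I)$. The last sum is at most
$$nL\sum_a\omega(a)\sqrt{\chi^2(P^{(a)}V\|V_a)/2}.$$
Divergence from a product law is at least the sum of the marginal divergences. With convexity, (12) therefore gives $n\sum_a\omega(a)D(P^{(a)}V\|V_a)\le\delta$. By (11) and the Cauchy–Schwarz inequality,
$$(1-\epsilon)K\le(1+\eta)L\sqrt{n\delta}+O(1).$$
Since $\eta$ is arbitrary, $\mathsf C_{\rm pl}\le L$. ∎

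*Proof of part 1 of Theorem 1.* Fix $m\ne m'$. If $L=0$, every $\Delta_a$ is nonpositive. Lemma 4, applied given $\mathbf X'$, and the chain rule show that (2) remains true with $\mathbf Y$ in place of $\mathbf Z$. Bob outputs $m$ with probability at least $1-\epsilon$ under the first law and at most $\epsilon$ under the second. Data processing gives the claim. ∎

### C. Discussion

**Example 2.** For the channels of Theorem 4, put
$$\chi_p=\frac{1-2p}{\sqrt{p(1-p)}},\qquad\phi(t)=(1-2t)\log\frac{1-t}t.$$
If $q\ge p$, data processing gives $L=0$. If $q<p$, then $V$ is a degraded version of $W$, so $H(PW)-H(PV)$ is concave in $P$. Hence $\Delta_0$ is convex, and $\Delta_0(P)\le P(1)(\phi(q)-\phi(p))$ with equality at $P(1)=1$. Since $\chi^2(PV\|V_0)=P(1)^2\chi_p^2$,
$$\mathsf C_{\rm pl}=\sqrt2\,[\phi(q)-\phi(p)]^+/\chi_p.$$
This difference of divergences is familiar from secret and covert communication [12]. The random level turns a claim of silence into a claim of another message at no first-order cost. ◁

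## VII. Deniability with Public Discussion

### A. Proof of achievability in Theorem 3

We run the layered scheme with backward marks. An erased backward mark still leaves a trace in the joint type of $(\mathbf X',\tilde{\mathbf Y})$. We cancel this trace by letting the unmarked law depend on the hidden levels.

*Parameters.* Fix $a$, a positive $P_0$, a positive $\Gamma$, a small $\zeta$, and intensities $\mu(y,x)\ge0$ for $x\ne a$. Take $N=n$. A letter of a random word equals $u$ with probability $\mu(u)/(\zeta\sqrt n)$. By (7),
$$\sum_u\frac{\mu(u)}\zeta(J_u-J_0)(x,y,z)=\Xi(x,y)V(z|x)+\mathbb 1\{x=a\}\,v_y(z),\tag{13}$$
where $\Xi$ is the $(x,y)$ marginal of the left side and
$$v_y=\sum_{x\ne a}\mu(y,x)(V_x-V_a).$$

The entries of $\Xi$ sum to zero. Put $\nu(x)=\sum_y\Xi(x,y)$. The matrix with entries
$$\big(\Xi(x,y)-\nu(x)(W\Gamma)(y|x)\big)/P_0(x)$$
has zero row sums. Since $W$ has a right inverse, this matrix equals $W\Theta$ for some $\Theta$ with zero row sums.

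*The protocol.* Bob chooses the level $\tau$ and the words as in Section VI-A. Alice chooses an independent level $\tau_A\sim\pi$. They replace $P_0$ and $\Gamma$ by
$$P_0-\tau_A\nu/\sqrt n,\qquad\Gamma-\tau\Theta/\sqrt n,$$
which are valid for large $n$. Alice reads the layers and publishes the $T$ strings. To fake, she erases the marks that came from layer $\tau$, using the erasure probabilities of the unperturbed scheme.

*Analysis.* All single-letter laws are perturbed by $O(T/\sqrt n)$, so Lemma 1 applies given the two levels. At a small cost in both experiments, we may assume that Alice is told Bob's choices. Enlarge the views as before, and also include $\tau_A$ in the honest view and $\tau_A-1$ in the fake view.

Let $J_0^{s,t}$ be the unmarked law at levels $(\tau_A,\tau)=(s,t)$. The choice of $\nu$ and $\Theta$ gives
$$J_0^{s-1,t-1}-J_0^{s,t}=\Xi(x,y)V(z|x)/\sqrt n+O(T/n).$$
By (13), the average law $\bar J$ supplied by Lemma 1 therefore satisfies
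$$\bar J=J_0^{s-1,t-1}+\mathbb 1\{x=a\}\,v_y(z)/\sqrt n+O(T/n).$$
Positions not marked by lower layers thus contribute a divergence of at most
$$\sum_{y,z}\frac{v_y(z)^2}{2R_0(a,y)V(z|a)}+o(1).\tag{14}$$

A position marked by a lower layer contributes $O(1/n)$, because the true and claimed levels differ by one. The expected number of such positions is $O(T\sqrt n)$. By Markov's inequality, we can fix codebooks that retain this bound and have small reading and covering errors. These positions then contribute $o(1)$ in total.

The two level shifts and the announcement are treated as in Section VI-A. Every position has $\chi^2$ divergence $O(1/n)$. Hence Lemma 3 applies whenever the sum in (14) is at most $\delta$.

*Optimisation.* By (8), as $\eta\to0$ and then $\zeta\to0$, the value of $K/\sqrt n$ approaches $\sum_u\mu(u)g_\Gamma(u)$. Let $\Gamma$ approach the identity and $P_0$ approach the point mass at $a$. We can then approach
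$$\sum_{y,x}\mu(y,x)g(a,y;x)\quad\text{subject to}\quad\sum_y\frac{h_y^2}{W(y|a)}<\delta,\qquad h_y^2=\sum_z\frac{v_y(z)^2}{2V(z|a)}.$$
Choose each $\mu(y,\cdot)$ proportional to a nearly extremal law in (6). The objective approaches $\sum_y\sigma(a,y)h_y$. Taking $h_y$ proportional to $W(y|a)\sigma(a,y)$ gives
$$\Big(\delta\sum_yW(y|a)\sigma(a,y)^2\Big)^{1/2}.$$
If some $\sigma(a,y)$ is infinite, the objective is unbounded. Maximising over $a$ proves $\mathsf C^*_{\rm pl}\ge L^*$. ∎

### B. Proof of converse in Theorem 3

Assume $L^*<\infty$, and let $M,M'$ be independent and uniform.

*The two posteriors.* Let $r_A$ denote Alice's inputs and coins, and $r_B$ Bob's coins. Multiplying the probabilities of the successive steps of any protocol gives a joint law of the form
$$\psi_A(r_A,\mathbf x,f)\,\psi_B(r_B,\mathbf y,f)\,W_{\mathbf x}(\mathbf y)\,V_{\mathbf x}(\mathbf z).$$
Given Alice's view, $\mathbf Y$ and $\mathbf Z$ are therefore independent. The law of $\mathbf Z$ is $V_{\mathbf x}$, and the law of $\mathbf Y$ is
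$$\Pi_{\mathbf x,f}(\mathbf y)\ \propto\ W_{\mathbf x}(\mathbf y)\sum_{r_B}\psi_B(r_B,\mathbf y,f).\tag{15}$$
The support of this law depends only on $f$. The factorisation also shows that Bob's decision is generated from $(\mathbf Y,F)$ by a fixed randomised rule.

Draw $\mathbf Y'$ from $\Pi_{\mathbf X',F}$, conditionally independently of everything else. The same rule generates $\mathbf Y$ in an honest run. Hence (2) extends to the laws of $(\mathbf X',\mathbf Y',F,\mathbf Z)$ and $(\mathbf X,\mathbf Y,F,\mathbf Z)$. Put
$$D_1=\mathbb E\,D(\Pi_{\mathbf X,F}\|\Pi_{\mathbf X',F}),\qquad D_2=\mathbb E\,D(\Pi_{\mathbf X',F}\|\Pi_{\mathbf X,F}).$$

*Hiding the true message.* By (2), $I(M;\mathbf X',F)\le\delta$. Fano's inequality gives
$$(1-\epsilon)K-\delta-\log2\le I(M;\mathbf Y|\mathbf X',F)\le I(\mathbf X;\mathbf Y|\mathbf X',F)\le D_1.\tag{16}$$

*Choosing the fake message.* If the protocol is unplanned, $M'$ is independent of $(\mathbf X,F)$. By (3), Bob's rule applied to $(\mathbf Y',F)$ returns $M'$ with error probability at most $\epsilon'$. Thus
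$$(1-\epsilon')K-\log2\le I(M';\mathbf Y'|\mathbf X,F)\le I(\mathbf X';\mathbf Y'|\mathbf X,F)\le D_2.\tag{17}$$

*Bounding the sum.* In $D_1+D_2$, both Bob's factor and the normalising constants of (15) cancel. This leaves
$$D_1+D_2=\sum_i\mathbb E\log\frac{W(Y_i|X_i)\,W(Y_i'|X_i')}{W(Y_i|X_i')\,W(Y_i'|X_i)}\le\sum_i\mathbb E\,g(X'_i,Y'_i;X_i).$$

For an independent uniform position $I$, let $\omega$ be the law of $(X'_I,Y'_I)$. Let $P^{(a,y)}$ be the law of $X_I$ given $(X'_I,Y'_I)=(a,y)$. The corresponding law of $Z_I$ is $P^{(a,y)}V$. As in Section VI-B, the extended form of (2) gives
$$n\sum_{a,y}\omega(a,y)D(P^{(a,y)}V\|V_a)\le\delta.$$
By (6), (11) and the Cauchy–Schwarz inequality,
$$D_1+D_2\le(1+\eta)\Big(n\delta\sum_{a,y}\omega(a,y)\sigma(a,y)^2\Big)^{1/2}+O(1).$$

In an honest run, $Y_i$ has law $W_{X_i}$ given $X_i$ and the past. Therefore, as $s\to0^+$,
$$\log\mathbb E\exp\Big(s\sum_i\sigma(X_i,Y_i)^2\Big)\le n\big(s(L^*)^2+O(s^2)\big).$$
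Inequality (1) with $s=n^{-1/2}$ gives $\sum\omega\sigma^2\le(L^*)^2+O(n^{-1/2})$. We conclude that
$$D_1+D_2\le(1+\eta)L^*\sqrt{n\delta}+o(\sqrt n).\tag{18}$$

Since $D_2\ge0$, (16) and (18) give $\mathsf C^*_{\rm pl}\le L^*$. Since $\epsilon'\to0$, adding (16) and (17) gives $\mathsf C^*_{\rm un}\le L^*/2$. ∎

### C. Proof of Theorem 4

Put $\ell=\log\frac{1-q}q$. For $x\ne a$, the value of $g(a,y;x)$ is $2\ell$ if $y=a$ and $0$ otherwise. Hence
$$L^*=2\ell\sqrt{2(1-q)}/\chi_p.$$
By Theorem 3, it remains to achieve $L^*/2$ without planning. Set
$$\beta=\frac1{\chi_p}\sqrt{\frac{2\delta}{n(1-q)}},\qquad w_0=\beta n(1-q),\qquad k=\Big\lfloor\frac{(1-\eta)w_0\ell}{\log 2}\Big\rfloor.$$
Then $K/\sqrt{n\delta}\to(1-\eta)L^*/2$.

*The protocol.* Alice sends a uniform $\mathbf X$. Write $\mathbf N=\mathbf X+\mathbf Y$ and $d=|\mathbf N|$. For $t\le n/2$, let
$$r_t=\Big\lceil\log_2\binom nt+\log^2n\Big\rceil.$$
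Bob publishes a uniform binary matrix with $n$ columns and $r_{\lfloor n/2\rfloor}+k$ rows. Let $\mathsf H_t$ be its first $r_t$ rows and $\mathsf H_{\rm key}$ its last $k$ rows.

For $t=0,1,\dots,\lfloor n/2\rfloor$, Bob reveals the new bits of $\mathsf H_t\mathbf Y$. Alice stops him when some word $\hat{\mathbf Y}$ at distance exactly $t$ from $\mathbf X$ matches all revealed bits. She then publishes $C=m+\mathsf H_{\rm key}\hat{\mathbf Y}$. The transcript is padded to a fixed format of $O(n^2)$ bits.

A wrong match has probability at most $n2^{-\log^2n}$. Up to a small error, the transcript is thus determined by the matrix and
$$\big(d,\ \mathsf H_d\mathbf Y,\ m+\mathsf H_{\rm key}\mathbf Y\big),\tag{19}$$
and Bob recovers $m$.

*A reference coupling.* Given $(\mathbf X,\mathbf Y)$, let $\mathbf E$ contain each position outside $\mathbf N$ independently with probability $\beta$. Let $\mathbf N'$ be a uniform set of $d$ positions disjoint from $\mathbf E$. Put
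$$\mathbf X'=\mathbf X+\mathbf E,\qquad\mathbf Y'=\mathbf X'+\mathbf N'.$$
Given $d$, each admissible triple $(\mathbf N,\mathbf E,\mathbf N')$ has probability
$$\binom nd^{-1}\beta^{|\mathbf E|}(1-\beta)^{n-d-|\mathbf E|}\binom{n-|\mathbf E|}d^{-1},$$
which is symmetric in $\mathbf N$ and $\mathbf N'$. So $(\mathbf X',\mathbf Y')$ has the law of $(\mathbf X,\mathbf Y)$. Given this pair, $\mathbf E$ is i.i.d. Bernoulli$(\beta)$ outside $\mathbf N'$.

Consequently, $O=(\mathbf X',\mathbf Y',\mathbf Z)$ differs from an honest triple only in that Judy's crossover probability outside $\mathbf N'$ is $p+\beta(1-2p)$. The divergence is
$$n(1-q)\beta^2\chi_p^2/2+o(1)=\delta+o(1),$$
and the $\chi^2$ divergence is at most $(1+\beta^2\chi_p^2)^n=O(1)$.

*Faking procedure.* Put $G=\mathbf Y+\mathbf Y'$. Alice, who has learned $\mathbf Y$, samples the coupling conditioned on
$$G\ne0,\qquad\mathsf H_dG=0,\qquad\mathsf H_{\rm key}G=m+m',\tag{20}$$
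and reports $\mathbf X'$. Under (20), the transcript (19) is exactly the one computed from $(\mathbf X',\mathbf Y',m')$.

*Analysis.* We apply Lemma 2 given $d$, with $A=(\mathbf X,\mathbf Y)$. Outside an event of small probability under the reference coupling,
$$|d-qn|\le n^{2/3},\qquad |w-w_0|\le n^{1/3},\quad\text{where }w=|\mathbf E|.$$
In particular $G\ne0$, because $G$ contains $\mathbf E$.

Given $O$, the coordinates of $\mathbf E$ are independent, with means $\beta_i=O(n^{-1/2})$ that vanish on $\mathbf N'$. Given $(O,\mathbf E)$, the set $\mathbf N$ is uniform among sets of size $d$ disjoint from $\mathbf E$. Given $O$, the variable $G$ is equivalent to $G+\mathbf N'=\mathbf N\cup\mathbf E$. For a fixed set $v$ of size $d+w$,
$$P(\mathbf N\cup\mathbf E=v\,|\,O)=P(\mathbf E\subseteq v,\ |\mathbf E|=w\,|\,O)\Big/\binom{n-w}d.\tag{21}$$
The numerator is at most
$$q^w\,\mathbb E\big[q^{-|\mathbf E|}\mathbb 1\{\mathbf E\subseteq v\}\,\big|\,O\big]\le q^w\exp\Big(\frac1q\sum_{i\in v}\beta_i-\sum_i\beta_i\Big).\tag{22}$$

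Evaluate this bound at the realised set $v$. We have $\sum_{i\in\mathbf E}\beta_i=O(1)$. Hoeffding's inequality for sampling without replacement [20] gives
$$\sum_{i\in\mathbf N}\beta_i\le\frac d{n-w}\sum_i\beta_i+n^{1/4}$$
except with probability $e^{-\Omega(\sqrt n)}$. Since $\sum_i\beta_i=O(\sqrt n)$, the exponent in (22) is at most $o(\sqrt n)$. The denominator in (21) is
$$\binom nd\prod_{i=0}^{w-1}\frac{n-d-i}{n-i}=\binom nd(1-q)^we^{o(\sqrt n)}.$$
Therefore, except with small probability,
$$P(G|O)\le\binom nd^{-1}e^{-w_0\ell+o(\sqrt n)}.$$
The same bound holds for $P(G|A)$. To see this, exchange $\mathbf N$ and $\mathbf N'$ and take $\beta_i=\beta$ outside $\mathbf N$.

The conditions (20) involve $r=r_d+k$ rows. Lemma 2 thus applies with $\xi=e^{-\eta w_0\ell+o(\sqrt n)}$. The conditioning changes the joint law of $O$ and the matrix by a small amount. Lemma 3 completes the proof on letting $\eta\to0$. ∎

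### D. Discussion

The table evaluates Example 2 and Theorem 4, in nats.

| Bob's $q$ | Judy's $p$ | One-way, planned | Discussion, unplanned | Discussion, planned |
|---|---|---|---|---|
| 0.1 | 0.2 | 0.87 | 1.97 | 3.93 |
| 0.2 | 0.1 | 0 | 0.66 | 1.32 |

Discussion helps for a reason specific to deniability. Alice learns about Bob's noise before she has to lie. She can then spend her few alterations at the positions where they most change her inference about Bob's output. This is why $L^*$ contains a maximum over outputs where $L$ contains an average.

## VIII. Concluding remarks

The zero rates of [1] conceal a square-root law. At this scale deniability needs no exact coincidence among channel probabilities, and with public discussion it needs no advantage over the eavesdropper. Inequality (18) shows that hiding the true message and choosing the false one draw on a single budget.

We have determined the unplanned capacity exactly only for binary symmetric channels with discussion. Its value remains open in the other cases where Theorem 1 shows it to be positive. Also open are the capacities with discussion when the rows of $W$ are dependent or the noises are correlated. Finally, our faking procedures use exhaustive search, and efficient versions would be of interest.

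## Appendix A: Proof of Lemma 1

Let $\Sigma$ be the statistic in the definition of passing. For the transmitted word and a sufficiently small fixed $s>0$, independence and $1+t\le e^t$ give
$$\mathbb Ee^{-s\Sigma}\le\exp\big(w(-sD_R+O(s^2)+o(1))\big).$$
The Chernoff bound proves part 1.

For an independent word, $\mathbb Ee^{\Sigma}=(1+\alpha\,o(1))^N=e^{o(w)}$, because each $R_u/R_0$ has mean one under $R_0$. Markov's inequality and a union bound prove part 2.

For part 3, we use the soft-covering bound [19]. For a random codebook of size $M_0$ and any $t$, the expected total variation is at most
$$P(\imath>t)+\tfrac12\sqrt{e^t/M_0},$$
where $\imath$ is the information density of a random word and its channel output. In the moment generating function of one letter of $\imath$, the unmarked symbol contributes $(1-\alpha)(1+O(\alpha^2))$. The marked symbols contribute $\alpha(1+sD_J+O(s^2)+o(1))$. Hence
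$$\mathbb Ee^{s\imath}\le\exp\big(w(sD_J+O(s^2)+o(1))\big).$$
Take $t=w(D_J+\eta/2)$ and apply the Chernoff bound. ∎

## Appendix B: Proof of Lemma 2

Define the random measure $\nu=2^r\mathbb 1\{G\ne0,\ \mathsf HG=s\}P$. Let $\nu'$ and $P'$ be the restrictions of $\nu$ and $P$ to $\mathcal G$. Both $\mathbb E\|\nu-\nu'\|_1$ and $\|P-P'\|_1$ are at most $P(\mathcal G^c)$.

Distinct nonzero binary vectors are linearly independent, so their hashes are independent and uniform. For every value $o$, it follows that $\mathbb E\nu'(o)=P'(o)$ and
$$\operatorname{Var}\nu'(o)\le2^r\sum_gP'(g,o)^2\le\xi P(o)^2.$$
Summing standard deviations gives
$$\mathbb E\|\nu_O-P_O\|_1\le\sqrt\xi+2P(\mathcal G^c).$$
The same bound holds with $A$ in place of $O$.

The sampled law $\hat P$ and the measure $\nu$ have the same conditional law given $A$, wherever the latter is defined. Hence $\|\hat P-\nu\|_1=\|P_A-\nu_A\|_1$. The triangle inequality and $\mathrm{TV}=\frac12\|\cdot\|_1$ finish the proof. ∎

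## Appendix C: Proof of Lemma 3

Let each party, independently with probability $n^{-10}$, abandon the protocol and send uniform symbols throughout. Write $P,Q$ for the resulting fake and honest laws. They remain within small total variation of $P^\circ,Q^\circ$. Since the channel entries are positive, every outcome now has $Q$-probability at least $e^{-\Lambda}$, where $\Lambda=O(n^2)$.

Let $\varphi$ be $\log(P/Q)$ clipped to $[-5\log n,5\log n]$, and let $\mathcal B=\{P/Q>n^5\}$. Then
$$D(P\|Q)\le\mathbb E_P\varphi+\Lambda P(\mathcal B).$$

We have $\mathbb E_Qe^\varphi\le1+n^{-5}$, so $\mathbb E_{Q^\circ}e^\varphi\le1+O(n^{-5})$. By (1),
$$\mathbb E_P\varphi\le\mathbb E_{P^\circ}\varphi+o(1)\le\delta+o(1).$$

Also $Q(\mathcal B)\le n^{-5}$, so $Q^\circ(\mathcal B)=O(n^{-5})$. The Cauchy–Schwarz inequality gives
$$P^\circ(\mathcal B)\le\sqrt{(1+\chi^2(P^\circ\|Q^\circ))\,Q^\circ(\mathcal B)}=O(n^{-5/2}).$$
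Thus $\Lambda P(\mathcal B)=O(n^{-1/2})$. ∎
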